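# The square-root law of the infection line in the coupled sine circle map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the coupled sine circle map lattice show a spreading and a non-spreading regime, separated by an infection line. We prove that both regimes exist, and determine the exponent with which the line reaches the edge of the mode-locked interval. Let $\epsilon$ be the coupling and $\eta=1-2\pi\Omega$ the distance from this edge. For $\epsilon\le c_0\sqrt\eta$, no laminar site is ever infected, whatever the state of the rest of the lattice. For $6\sqrt\eta\le\epsilon\le\epsilon_0$, a small seed infects every site, at a speed of at least $\epsilon$. The infection line therefore scales as $(\frac1{2\pi}-\Omega)^{1/2}$. Between these regimes we find a range in which a random seed is infectious with a probability bounded away from zero and one. The source of this randomness is the kick that a burst gives to its neighbors, which depends on the phase of the burst and sweeps an interval of length exactly $\pi$.

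## I. INTRODUCTION

The study of spatiotemporal intermittency turns on whether a burst can invade a laminar background. Pomeau proposed that this invasion is a form of directed percolation [1], and coupled map lattices have served as the main test of the proposal [2].

The coupled sine circle map lattice shows directed percolation exponents in parts of its phase diagram, and spatial intermittency in others [3,4]. Jabeen and Gupte [5] placed these two behaviors in a spreading and a non-spreading regime, divided by an infection line. They found that an equivalent cellular automaton changes from deterministic to probabilistic at this line, and attributed the change to a crisis. Das and Gupte later related the crisis to a tangent bifurcation [6]. The evidence in these studies is numerical. We know of no published proof that the spreading regime exists, and of no law for the shape of the line.

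Rigorous results on fronts and their pinning in lattices rely mostly on the preservation of order [7,8]. Here order is destroyed by every burst, since the bursting site drops from the top of its range to the bottom. A burst first pushes its neighbors up and then pulls them down, and each effect is of size $\epsilon\log(1/\epsilon)$. A static barrier ignores this cancellation, and excludes infection only for $\epsilon=O(\eta)$. A proof of spreading must also control the repeated bursts behind the front.

In this paper we overcome both difficulties at weak coupling. We map each site exactly onto a linear second-order equation whose zeros are the bursts. This gives bounds that hold on every orbit, from which we obtain the two regimes, the exponent $1/2$, and a range of probabilistic infection.

Several ingredients are borrowed. The quadratic normal form near a saddle-node on a circle, and its reduction to pulse coupling, come from the theory of excitable neurons [9,10], which suggests the balance $\epsilon\sim\sqrt\eta$. Montbrió and Pazó showed in a mean-field model that diffusive coupling through asymmetric spikes acts as a pulse [11]. Our function $\Gamma$ is built like a Fatou coordinate [12]. The use of an integrated potential follows the theory of singular Sturm–Liouville operators [13], and Lemma 5 is a classical type of oscillation criterion [14].

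Section II defines the model and states the results. Section III sets up the linear equation and the bounds. The two regimes are established in Section IV, and probabilistic infection in Section V. Section VI discusses the scope of the results.

## II. THE MODEL AND THE INFECTION LINE

The lattice is $\mathbb Z$ or a ring, with $x_j(n)\in[0,1)$ and
$$x_j(n+1)=(1-\epsilon)f(x_j(n))+\frac\epsilon2\big[f(x_{j-1}(n))+f(x_{j+1}(n))\big]\pmod 1. \tag{1}$$
Here $f(x)=x+\Omega-\frac1{2\pi}\sin2\pi x$ and $0<\Omega<\frac1{2\pi}$. As in Eq. (1) of Ref. [5], the reduction modulo 1 is made after the coupling.

Put $v=2\pi(x-\frac14)\in[-\frac\pi2,\frac{3\pi}2)$ and $g(v)=v+1-\cos v$. The map $g$ is increasing, and
$$v_j(n+1)=(1-\epsilon)g(v_j)+\frac\epsilon2\big[g(v_{j-1})+g(v_{j+1})\big]-\eta\pmod{2\pi}. \tag{2}$$
The laminar state is $v^\star=-\arccos(1-\eta)$. We say that a site *bursts at step $n$* if the reduction acts on it in the update from $n$ to $n+1$. A burst is thus a complete phase slip.

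### A. The spreading and non-spreading regimes

**Theorem 1.** *There is an $\epsilon_0>0$ with the following property. Let $6\sqrt\eta\le\epsilon\le\epsilon_0$, and let $-\epsilon/4\le v_j(0)\le19\epsilon$ for all $j$. If a site first bursts at step $s$, both its neighbors have burst by step $s+1/\epsilon$. If in addition $v_0(0)\ge3\epsilon$, then each site $j$ has burst by step $(3+|j|)/\epsilon$.*

These initial conditions include a single seed in the laminar state, since $v^\star\ge-\epsilon/4$.

**Theorem 2.** *There is a $c_0>0$ with the following property. Let $0<\eta<1$ and $\epsilon\le c_0\sqrt\eta$. On every orbit, a site that has $x\le\frac14$ at some step has $x<\frac12$ at all later steps, and never bursts. In particular, each site bursts at most once.*

Define the infection line $\epsilon_c(\Omega)$ as the infimum of the couplings at which some finite disturbance of the laminar state on $\mathbb Z$ makes infinitely many sites burst. For small $\eta$ the two theorems give
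$$c_0\sqrt{1-2\pi\Omega}\ \le\ \epsilon_c(\Omega)\ \le\ 6\sqrt{1-2\pi\Omega}. \tag{3}$$

### B. Probabilistic infection

**Theorem 3.** *There are $\delta_0,c_1>0$ with the following property. Let $\epsilon<\delta_0$ and $|\eta/\epsilon^2-9/2|<\delta_0$. On $\mathbb Z$, take $v_0(0)=S\epsilon$ and $v_j(0)=v^\star$ for $j\ne0$. In any subinterval of $[18,19]$ of length at least $\epsilon/c_1$, each of the following outcomes occurs for at least a fraction $c_1$ of the values of $S$:*

1. *some site other than $0$ bursts;*
2. *site $0$ bursts once, and no other burst ever occurs.*

Let $p$ be the probability of infection when $S$ is uniform on $[18,19]$. It is the analog, over one whole burst, of the infection probability $p_1$ of Ref. [5]. At weak coupling, $p=0$ for $\epsilon/\sqrt\eta\le c_0$ and $p=1$ for $\epsilon/\sqrt\eta\ge6$, while $c_1\le p\le1-c_1$ for $\epsilon/\sqrt\eta$ near $\sqrt2/3$.

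## III. MAPPING TO AN EQUIVALENT LINEAR EQUATION

In this section $h$ is a small parameter with $\epsilon\le h$ and $\eta\le5h^2$. The letters $c,C$ denote positive constants. Terms $o(1)$ vanish as $h\to0$, uniformly in the parameters, the orbit, the site and the time. A *stretch* is a run of at most $2/h$ steps. We drop the site index when possible.

### A. The clock of a site

Define $\xi=\epsilon+O(\epsilon^2)$ by $(1-\epsilon)(1+\sin\xi)=1$. Put $u=v-\xi$ and
$$F(u)=(1-\epsilon)[g(u+\xi)-g(\xi)]=u+(1-\epsilon)[\cos\xi\,(1-\cos u)-\sin\xi\,(u-\sin u)].$$
On the range of $u$ we have $F(u)=g(u)+O(hu^2)$, $F(u)-u\ge cu^2$ and $c\le F(u)/u\le C$. Let $u^+=F(u)-2\pi$ at a burst, and $u^+=F(u)$ otherwise. The output of a site and its running sum are
$$b=\tfrac12[g(v)-\eta-\xi]=\tfrac12g(u)+O(h|u|+h^2),\qquad B(n)=\sum_{i<n}b(i).$$
Equation (2) is then exactly
$$u_j(n+1)=u_j^+(n)+h[Q_j(n+1)-Q_j(n)],\qquad Q_j(n)=\frac\epsilon h[B_{j-1}(n)+B_{j+1}(n)]+d\,nh, \tag{4}$$
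where $d=(1-\epsilon)(1-\cos\xi-\eta)/h^2$ and $|d|\le5$.

The input $h[Q_j(n+1)-Q_j(n)]$ is $O(h)$. Together with $F(u)-u\ge cu^2$, this gives the following property.

**(P)** Fix $\delta>0$ and let $h$ be small. A site with $u\ge\delta$ bursts within $C_\delta$ steps. A site with $u\le-\delta$ has burst within the preceding $C_\delta$ steps, unless $n\le C_\delta$.

While $u\le\sqrt h$, we have $u(n+1)\le\max(u(n),0)+Ch$. Bursts are therefore at least $c/\sqrt h$ steps apart. Summing Eq. (4) over a stretch gives $\sum u^2\le C/\sqrt h$, and hence
$$h\sum u^2\le Ch^{1/2},\qquad h\sum|u|\le Ch^{1/4}. \tag{5}$$

We give each site its own clock,
$$t(n+1)-t(n)=h\omega,\qquad \omega=2\left(\frac1u-\frac1{u^+}\right),$$
with $\omega$ extended continuously to $u=0$. Then $c\le\omega\le C$ and $\omega=1+O(|u|+h)$. By Eq. (5), on any stretch,
$$\sum|t(n+1)-t(n)-h|\le Ch^{1/4}. \tag{6}$$
Sequences such as $B$ and $Q$ are regarded as step functions of $t$.

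Let $\chi(t)$ be a nonzero continuous function, linear on each step, with $\chi(t(n+1))=\chi(t(n))\,u/u^+$. It has a simple zero inside each burst step and no other zeros. The function $U=-2\chi'/\chi$ equals $u/h$ at the start of a step and $u^+/h$ at its end. By Eq. (4),
$$dU=\tfrac12U^2dt+dQ,\qquad 2\,d\chi'+\chi\,dQ=0. \tag{7}$$
These equations involve no approximation.

### B. The kick of a burst

Put $a_0=3\pi/2$ and $a_i=g^{-i}(a_0)$. At a burst step, $u\in[a_1-O(h),a_0]$.

**Lemma 1.** *On any stretch,*
$$B(n)=-\log|\chi(t(n))|+\sum_{\text{bursts }i<n}J(u(i))+\Gamma(u(n))+\text{const}+o(1). \tag{8}$$
*The function $\Gamma$ is Lipschitz and has the sign of $u$. The kick $J$ is continuous and increasing, with*
$$6.18<J(a_1)<6.32,\qquad J(a_0)=J(a_1)+\pi.$$
*In particular, every kick lies in $[6.18,9.47]$ for small $h$.*

*Proof.* With $\zeta=(1-\cos u)/u$, define
$$k(u)=\tfrac12g(u)-\log\frac{g(u)}u=\frac{1-\cos u}2+\Big(\frac u2-\zeta\Big)+\big(\zeta-\log(1+\zeta)\big).$$
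The middle term has the sign of $u$ and modulus at most $|u|^3/24$. The last term is nonnegative. Hence $k\ge0$ on $[-2,5]$.

For $|u|\le\frac12$, the middle term has modulus at most $0.043(1-\cos u)$, and $\zeta^2/2$ lies between $0.244$ and $0.25$ times $1-\cos u$. The ratio of the last term to $\zeta^2/2$ lies in $[\frac56,1]$ for $u>0$, and in $[1,\frac43]$ for $u<0$. Therefore
$$0.7\le\frac{k(u)}{g(u)-u}\le0.84\qquad(0<|u|\le\tfrac12).$$

On $[-2,5]$ set $\Gamma(0)=0$ and
$$\Gamma(u)=\sum_{i\ge1}k(g^{-i}u)\quad(u>0),\qquad \Gamma(u)=-\sum_{i\ge0}k(g^iu)\quad(u<0).$$
Then $\Gamma(g(u))-\Gamma(u)=k(u)$. By telescoping, $0.7\le\Gamma(u)/u\le0.84$ for $0<|u|\le\frac12$.

The iterates $u_i$ in these sums satisfy $|u_i|\le|u|$ and $\sum u_i^2\le C|u|$. Since $g'(u)=(g(u)/u)^2(1+O(u^2))$, we have $du_i/du\le Cu_i^2/u^2$. As $k'(u)=O(u)$, it follows that $|\Gamma'|\le C\sum|u_i|^3/u^2\le C$.

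Next define, for $u>0$ and $z<0$,
$$P_+(u)=\Gamma(u)+\log u=\lim_{M\to\infty}\Big[\tfrac12\sum_{i=0}^{M-1}g^{-i}u+\log g^{-M}u\Big],$$
$$P_-(z)=-\Gamma(z)-\log|z|=\lim_{M\to\infty}\Big[\tfrac12\sum_{i=1}^{M}g^iz-\log|g^Mz|\Big].$$
Both are nondecreasing. Put $J(u)=P_+(u)+\frac12g(u)+P_-(g(u)-2\pi)$.

In one step, $B+\log|\chi|$ increases by $b-\log|u^+/u|$. By Eq. (4) and the Lipschitz bound, this equals $\Gamma(u(n+1))-\Gamma(u(n))$, plus $J(u)$ at a burst, with an error
$$O\big(h(|u_{j-1}|+|u_j|+|u_{j+1}|)+h^2\big).$$
These errors sum to $o(1)$ by Eq. (5), which proves Eq. (8).

The limits above give $J(a_1)=P_+(a_0)+P_-(-\frac\pi2)$ and $J(a_0)-J(a_1)=\frac12[g(a_0)-g(-\frac\pi2)]=\pi$. As can be checked by substitution,
$$a_0,\dots,a_6=4.7124,\ 2.7778,\ 1.6744,\ 1.1148,\ 0.8067,\ 0.6204,\ 0.4986.$$
The first two images of $-\pi/2$ are $z_1=-0.5708$ and $z_2=-0.4123$. Thus
$$J(a_1)=\tfrac12(a_0+\dots+a_5+z_1+z_2)+\log\frac{a_6}{|z_2|}+\Gamma(a_6)-\Gamma(z_2).$$
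The first two terms add up to $5.552$, and $\Gamma(a_6)-\Gamma(z_2)$ lies in $[0.637,0.766]$. ∎

### C. Bounds that hold on every orbit

Equation (8) expresses the output of a site through $\chi$, while Eq. (7) determines $\chi$ from the outputs of the neighbors. We close this loop with a bound on the mean square oscillation of $B$.

**Lemma 2.** *Let $Q$ be a step function on an interval $I\ni0$, and put $m=|I|^{1/2}\min_a\|Q-a\|_{L^2(I)}$. Let $\chi$ solve Eq. (7) with $\chi(0)=0$ and $\chi'(0)=1$. Write $w=\chi/t$, $Z=U+2/t$ and $\rho_t(r)=r(t-r)/t$. Up to the first positive zero of $\chi$,*
$$Z(t)=\frac1{t^2}\int_0^tr^2\big(dQ+\tfrac12Z^2dr\big),\qquad \log w(t)=-\frac12\int_0^t\rho_t\big(dQ+\tfrac12Z^2dr\big). \tag{9}$$
*If $m\le1.085$, then $\chi$ has no other zero in $I$, the bound $|I|^{1/2}\|Z\|_{L^2}\le3m/2$ holds on each side of $0$, and*
$$-0.48\le-\frac m{\sqrt{12}}-\frac{9m^2}{64}\le\log w\le\frac m{\sqrt{12}}\le0.32. \tag{10}$$

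*Proof.* We have $dZ=(\frac12Z^2-2Z/t)dt+dQ$ and $(\log w)'=-Z/2$, with $Z=0$ near $t=0$. Integration gives Eq. (9).

Subtract the optimal constant from $Q$. The part of $Z$ that is linear in $Q$ is $Z_1=Q-A$, where $A=2t^{-2}\int_0^trQ\,dr$. Since $tA'=2Z_1$,
$$Q^2=Z_1^2+\tfrac12(tA^2)'+\tfrac12A^2.$$
Hence $\|Z_1\|\le\|Q\|$ in $L^2(0,T)$. By Minkowski's inequality, the remaining part of $Z$ has norm at most
$$\frac12\int_0^TZ^2\Big(\frac{r-r^4/T^3}{3}\Big)^{1/2}dr\le\frac{\sqrt T}5\|Z\|^2.$$
So $X(T)=|I|^{1/2}\|Z\|_{L^2(0,T)}$ satisfies $X\le m+X^2/5$. It is continuous and starts at zero, so it cannot cross $3m/2$. A second zero of $\chi$ would make it infinite.

Finally, $|\int\rho_t\,dQ|\le(t/3)^{1/2}\|Q\|$ and $0\le\rho_t\le t/4$, which gives Eq. (10). Negative times follow by reflection. ∎

Let $N=\lfloor1/(10h)\rfloor$. A *window* is a run of at most $N$ steps.

**Lemma 3.** *For small $h$, the following hold at every site of every orbit.*

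*(a) On each window $\chi=\ell e^\gamma$, where $\ell$ is affine and $-0.48\le\gamma\le0.32$. If $\chi$ has a zero there, $\ell$ is its tangent at that zero. In particular, bursts are at least $N$ steps apart.*

*(b) On each window $B$ varies by at most $2\log(1/h)$. On a window of $N$ steps, its minimum is at least its mean minus $C$.*

*(c) Let $I$ be an interval with $|I|\le1/10$, in the clock of any site or in the time $nh$. Then*
$$\min_a\|B-a\|_{L^2(I)}\le5.35|I|^{1/2}+o(1).$$
*If also $|I|\ge1/20$, the mean of $B$ on the second half of $I$, minus its mean on the first half, is at least $-2.2$.*

*Proof.* We use induction on the endpoint of the window, for all sites at once. The hypothesis is that on all earlier windows $B$ varies by at most $2\log(1/h)$ and
$$\min_a h\sum(B-a)^2\le5.35^2/10.$$
By Eq. (6) and the logarithmic bound, the integrals of $B-a$ and $(B-a)^2$ change by $o(1)$ under a change of clock. The same holds if the ends of an interval move by $O(h^{1/4})$.

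On the new window, $\chi$ is governed by the values of $Q$ before the endpoint. The hypothesis and Eq. (4) give
$$m\le\frac1{10}\Big(2\cdot5.35+\frac5{10\sqrt{12}}\Big)+o(1)<1.085.$$
If $\chi$ has a zero in the window, Lemma 2 gives (a). Otherwise $|\chi|$ is a positive combination of the two positive solutions that vanish at the two ends. We apply Lemma 2 to each of them.

By Eq. (8), $B(n)=-\log|\ell(t(n))|+\text{const}+O(1)$ on the window. The increments of $B$ are bounded, so consecutive values of $|\ell|$ are comparable. This forces $|\ell(t(n))|\ge ch|\ell'|$, and hence $\max|\ell|\le(C/h)|\ell(t(n))|$. Also, the mean of $\log(\max|\ell|/|\ell|)$ over a full window is bounded. These two facts give (b).

Within a step without a burst, $\log|\chi|$ varies by $O(|u|)$. A burst step contributes $O(\sqrt h)$ to the $L^2$ error. Equations (5) and (8) therefore give, in the site's own clock,
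$$B(t)=-\log|\ell(t)|+J\,\mathbf 1_{t>t_*}-\gamma(t)+\text{const}+e(t),\qquad\|e\|_{L^2}=o(1). \tag{11}$$
The term in $J$ is present only if the window contains a zero $t_*$.

Suppose that a fraction $q$ of $I$ precedes $t_*$, and put $z=\log\frac q{1-q}$. On each side of $t_*$, the function $-\log|t-t_*|$ is distributed as a constant plus a standard exponential variable. The first two terms of Eq. (11) therefore have variance
$$1+q(1-q)(J+z)^2\le1+\frac{(J+z)^2}{4+z^2}\le2+\frac{J^2}4<4.943^2.$$
If $\ell$ has no zero in $I$, the variance is at most 1. The term $\gamma$ adds at most $0.4$ to the standard deviation. Since $5.343<5.35$, this closes the induction and proves the first part of (c).

For the second part, rescale $I$ to $[0,2]$ and let $a$ be the zero of $\ell$. Put $\Lambda(x)=x\log|x|$. The first two terms of Eq. (11) contribute
$$2\Lambda(1-a)-\Lambda(2-a)-\Lambda(-a)+J\max(0,1-|a-1|)$$
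to the difference of means. This is nonnegative for $a\ge1$, and at least $-2\log2$ for $a\le0$. For $0<a<1$ it is at least
$$-2\log2+a\log a+(J-2)a\ge-2\log2-e^{1-J}>-1.393.$$
A constant $\ell$ contributes zero. The term $\gamma$ costs at most $0.8$, and $e$ costs $o(1)$. ∎

## IV. THE TWO SIDES OF THE INFECTION LINE

### A. The spreading regime

We first bound the net output of a burst from below, with no assumption on the surroundings. Write $\bar t=\max(t,0.01)$ and
$$\beta(t)=3.2-\log\bar t-0.4t-7.8t^2.$$

**Lemma 4.** *Let $h$ be small, and let a site burst at step $s\ge N$. For $s<n\le s+1/h$,*
$$B(n)-B(s-N+1)\ge\beta((n-s)h).$$

*Proof.* Measure the clock from the zero of $\chi$, and normalize $\chi'(0)=1$. Suppose first that there is no other burst between $s$ and $n$.

Divide $[0,t]$ into $q=\lceil20t\rceil$ parts of length $\lambda=t/q\le1/20$. The kernel $\rho_t$ is a sum of tent functions of half-width $\lambda$ and heights $\rho_t(i\lambda)$, plus one parabolic bump on each part. The heights add up to at most $t(20t+1)/6$.

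We apply Lemma 3(c) to a neighbor. Each tent of unit height integrates against its $dB$ to at least $-2.2$. The derivative of each bump has $L^2$ norm $(\lambda^3/3)^{1/2}/t$. After integration by parts, the bumps together contribute at least $-5.35\lambda/\sqrt3-o(1)\ge-0.16$.

Adding the two neighbors and the drift $d$, we obtain from Eq. (9)
$$\log|\chi(t)|\le\log t+7.76t^2+0.37t+0.16+o(1).$$
At step $s-N+1$, Lemma 3(a) gives $\log|\chi|\ge\log0.1-0.48-o(1)$.

At that step $\Gamma(u)\le o(1)$, since otherwise (P) would give two bursts in one window. At step $n$, either $u>-\delta$ or $n-s\le C_\delta$. In the first case $\Gamma\ge-C\delta$. In the second, $\Gamma$ is bounded while $-\log t\to\infty$. The claim now follows from Eq. (8) for small $\delta$, since
$$6.18+\log0.1-0.48-0.16>3.23.$$

If there are later bursts, let $s'$ be the last one before $n$. Then $s'-N+1>s$ by Lemma 3(a). By induction on $n$, the increment of $B$ is at least $\beta(t')+\beta(t'')$, where $t'+t''\le(n-s)h\le1$. One of these times is at most $\frac12$, and $\beta(\frac12)>0$. As $\beta$ is decreasing, the claim follows. ∎

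For $L>0$, put $\langle\psi\rangle_L=\frac2L\int_0^L(1-t/L)\psi\,dt$. Then
$$\langle1\rangle_L=1,\quad\langle t\rangle_L=\frac L3,\quad\langle t^2\rangle_L=\frac{L^2}6,\quad\langle-\log\bar t\,\rangle_L\ge\frac32-\log L-\frac{0.02}L.$$

**Lemma 5.** *Let $\psi$ be Lipschitz and nonincreasing on $[0,L]$, with $\langle\psi\rangle_L>2/L$. The solution of $Y=\psi+\frac12\int_0^tY^2$ is positive and blows up by time $L$. If a bounded function $U$ satisfies $U\ge\psi+\frac12\int_0^tU^2$ on an initial interval, then $U\ge Y$ there.*

*Proof.* With $\phi=1-t/L$, completing the square gives $(\phi^2Y)'\ge\phi^2\psi'-2/L^2$. Since $\psi'\le0$,
$$\phi^2Y\ge\psi(0)+\int_0^L\phi^2\psi'\,dt-\frac2L=\langle\psi\rangle_L-\frac2L>0.$$
This cannot hold at $t=L$. For the comparison, iterate the monotone map $Y\mapsto\psi+\frac12\int_0^t\max(Y,0)^2$, starting from $\psi$. The iterates stay below $U$ and increase to $Y$. ∎

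*Proof of Theorem 1.* Take $h=\epsilon$, so that $d\ge0.47$ for small $\epsilon$. Since $g(v)\le v+v^2/2$, all sites have $v\le380\epsilon$ up to step $N$. No burst occurs in that time.

We show by induction on the step that **each site has $v\ge-\epsilon/4$ until it first bursts**. While this holds, its output satisfies $b\ge-0.63\epsilon$. If neither neighbor of site $j$ has burst, the bound is preserved, because $g(-\epsilon/4)-\eta\ge-\epsilon/4$.

Otherwise let $s$ be the first step at which a neighbor bursts, and put $n_0=s-N+1$. Lemma 4 applies to that neighbor. For $n\le s+0.67/\epsilon$, the other neighbor satisfies
$$B(n)-B(n_0)\ge-0.63\epsilon(n-n_0).$$
Before its own first burst this follows from the induction hypothesis. Afterwards it follows from Lemma 4, since $\beta(t)\ge-0.63t$ for $t\le0.67$.

At step $n_0$ we have $U_j\ge-1.25-o(1)$. Start the clock of site $j$ at step $s+1$. Until site $j$ bursts, Eqs. (6) and (7) give $U_j\ge\psi+\frac12\int_0^tU_j^2$, with
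$$\psi(t)=1.93-\log\bar t-0.56t-7.8t^2.$$
For $L=2/3$ we find $\langle\psi\rangle_L>3.1>2/L$. By Lemma 5, $u_j$ is positive until site $j$ bursts, and it bursts by step $s+0.67/\epsilon$. This completes the induction and proves the first assertion.

Now let $v_0(0)\ge3\epsilon$. Until site 0 or one of its neighbors bursts, Lemma 5 applies with $\psi=1.99-0.79t$ and $L=3/2$. One of these three sites therefore bursts within $2/\epsilon$ steps. The first assertion gives the rest. ∎

### B. The non-spreading regime

*Proof of Theorem 2.* Take $h=\sqrt\eta$, and let Section III apply for $h<h_0$. If $h\ge h_0$, choose $c_0\le h_0/7$, so that $\epsilon\le\eta/7$. Then $v\le0$ is preserved, since the next value is at most $-(1-\epsilon)\eta+6\epsilon\le0$.

Let $h<h_0$. For small $c_0$ we have $d\le-\frac12$. Suppose that $v_j(n_0)\le0$, so that $U<0$ at step $n_0$, and that site $j$ subsequently bursts. Equation (7) gives
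$$d(U\chi^2)=\chi^2dQ-2\chi'^2dt.$$
Integrating from $t(n_0)$ to the first zero of $\chi$, we get $2\int\chi'^2dt\le\int\chi^2dQ$.

Let $\chi_n=\chi(t(n))$ before this zero, and $\chi_n=0$ after it. Put
$$E=\frac1h\sum_{n\ge n_0}(\chi_{n+1}-\chi_n)^2+h\sum_{n>n_0}\chi_n^2>0.$$
Since $\omega\le C$ and $d\le-\frac12$, the last inequality yields
$$cE\le\frac\epsilon h\sum_{\pm}\sum_{n>n_0}\chi_n^2\,[B_{j\pm1}(n)-B_{j\pm1}(n-1)]. \tag{12}$$

We show that each inner sum is at most $CE$. Cut the steps from $n_0$ onwards into blocks of length $N$. Let $E_i$ be the part of $E$ from block $i$, so that $\max\chi_n^2\le CE_i$ on that block. Let $\bar B$ equal the mean of $B$ on each block.

The jumps of $\bar B$ are bounded, by Lemma 3(c) on intervals that overlap adjacent blocks. So $\bar B$ contributes at most $CE$. Summation by parts turns the contribution of $B-\bar B$ into
$$-\chi_{n_0}^2(B-\bar B)(n_0)-\sum_{n\ge n_0}(\chi_{n+1}^2-\chi_n^2)(B-\bar B)(n).$$
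The first term is at most $CE$ by Lemma 3(b). In the second, block $i$ contributes at most $CE_i$, by Lemma 3(c) and the Cauchy–Schwarz inequality.

Equation (12) now reads $cE\le Cc_0E$, with $c$ and $C$ independent of $c_0$. This is false for small $c_0$, so the site never bursts. By (P), it never reaches $x=\frac12$ either. Finally, a burst leaves a site at $x<\Omega<\frac14$, so no site bursts twice. ∎

## V. THE ORIGIN OF PROBABILISTIC INFECTION

We now prove Theorem 3, with $h=\epsilon$. Let $J$ be the kick of the first burst of site 0. We show that $J\ge9.25$ and $J\le6.4$ each hold for a fixed fraction of the seeds. We then show that the first condition causes infection and the second does not.

### A. The phase of the burst

Before the first burst, the profile is even, nonincreasing in $|j|$, bounded below by $v^\star$, and nondecreasing in $S$. Also $v_0\ge18\epsilon$, and
$$v_0(i+1)=g(v_0(i))(1+O(\epsilon)),\qquad v_0(i+1)-v_0(i)\ge cv_0(i)^2.$$
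So site 0 bursts at a step $n\le C/\epsilon$, and $\sum_{i<n}v_0(i)^2\le C$. As in Lemma 1, it follows that
$$\Pi:=\prod_{i<n}g'(v_0(i))\asymp\Big(\frac{v_0(n)}{v_0(0)}\Big)^2\asymp\epsilon^{-2},$$
where $\asymp$ denotes equality up to constant factors.

All entries of the linearized map are nonnegative, so $\partial v_0(n)/\partial S\ge\epsilon(1-\epsilon)^n\Pi$. Moreover, $g'(v_j)\le g'(v_0)$ except in the boundedly many steps with $v_0>\pi/2$. In those steps $g'(v_j)\le2\le2g'(v_0)$. Hence
$$\partial v_0(n)/\partial S\asymp1/\epsilon.$$

The seeds with a given burst step $n$ form an interval. Across each such interval, except the two at the ends of $[18,19]$, $u_0(n)$ runs from $a_1+O(\epsilon)$ to $a_0+O(\epsilon)$. These intervals thus have length of order $\epsilon$. By Lemma 1, $J$ rises across each from below $6.32$ to above $9.32$, up to $o(1)$. Both $J\le6.4$ and $J\ge9.25$ therefore hold on a fixed fraction of each interval.

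### B. The passage through the burst

It remains to find the outcome in these two cases. It suffices to consider sequences with $\epsilon\to0$ and $\eta/\epsilon^2\to9/2$, along which $S$ and $J$ converge. We pass to subsequences as needed.

While $u/\epsilon$ stays bounded, Eq. (2) is an Euler scheme, in the time $t=n\epsilon$, for the order-preserving system
$$U_j'=\tfrac12U_j^2+\tfrac12(U_{j-1}+U_{j+1})-4. \tag{13}$$
The laminar value is $U=-4$, and $U_0(0)\in[17,18]$.

From $\frac12U_0^2-8\le U_0'\le\frac12(U_0+1)^2$, we see that $U_0$ blows up at a time $T\in[0.105,0.12]$. With $\tau=|t-T|$, we have for $t<T$
$$\frac2\tau-1\le U_0\le4\coth2\tau\le\frac2\tau+0.32.$$
The deviations $D_j=U_j+4\ge0$ obey
$$D_j'=\tfrac12D_j^2-4D_j+\tfrac12(D_{j-1}+D_{j+1}).$$
While $\max_{j\ge2}D_j\le6$, this maximum grows at a rate of at most $D_1/2$.

We claim that $D_1<\log(T/\tau)+0.3$. As long as this holds, $\int D_1\le1.3T$ and $D_2\le0.08$. Also, the term $\frac12D_1^2-4D_1$ is positive only when $D_1>8$, so it contributes less than $0.003$. Integration gives $D_1\le\log(T/\tau)+0.27$, which proves the claim.

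For a lower bound we use $D_1'\ge1/\tau+1.5-4D_1$, so that $\lim(D_1+\log\tau)\ge\log T-3.7T$. Altogether,
$$R:=\lim_{t\uparrow T}(U_1+\log\tau)\in[-6.65,-5.85].$$

The burst time of the lattice converges to $T$, by the same lower bound on the input to site 0. Fix a small $\theta$ and consider $|t-T|\le\theta$. Lemma 3(c) gives $m=O(\theta)+o(1)$ on this interval. By Eqs. (8) and (10),
$$B_0(t)-B_0(T-\theta)=\log(\theta/\tau)+J\,\mathbf 1_{t>T}+O(\theta)+o(1), \tag{14}$$
where the $o(1)$ holds both in $L^2$ and at each fixed $t\ne T$.

As long as $\int U_1^2\le1$ on this interval, the sites $|j|\ge2$ change by $O(\sqrt\theta)$. Equation (7) then gives $U_1(t)=U_1(T-\theta)+B_0(t)-B_0(T-\theta)+O(1)$. This is $O(\log(1/\epsilon))$ by Lemma 3(b), so site 1 does not burst. By Eq. (14), $\int U_1^2=O(\theta\log^2\theta)+o(1)$. The condition $\int U_1^2\le1$ therefore persists throughout the interval.

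It follows that the total variation of $Q_0$ on the interval tends to zero as $\epsilon\to0$ and then $\theta\to0$. By Lemma 2, so does $Z$ at time $T+\theta$. After the burst, the limit thus solves Eq. (13) with
$$U_0+2/\tau\to0,\qquad U_1+\log\tau\to R+J\qquad(t\downarrow T), \tag{15}$$
and with $U_j$ continuous at $T$ for $|j|\ge2$.

### C. Large and small kicks

*Let $J\ge9.25$*, and suppose that no site other than 0 ever bursts. Here we work with the lattice itself, and start the clocks at the burst.

While $U_1>0$, all sites $j\ne0$ stay at or above the laminar value. Up to $o(1)$, the slope of $Q_0$ is then at least $-8$, and that of $Q_1-B_0$ is at least $-6$. Equation (9) gives $\log w\le\frac23t^2+o(1)$ for site 0, until its next burst.

We combine this with Eqs. (8) and (14), treating the first few steps as in Lemma 4. Since $R+J\ge2.6$, for small $\theta$ we obtain $U_1\ge\psi+\frac12\int_0^tU_1^2$, with
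$$\psi(t)=2.55-\log\bar t-6t-\tfrac23t^2,\qquad\langle\psi\rangle_{0.8}>2.57>2/0.8.$$
By Lemma 5, $U_1\ge Y>0$ persists, and site 1 must burst unless site 0 first bursts again, at a step $s'$.

In that event, note that $Y\ge\sqrt{12}$. Indeed $\psi'\le-6$, so a smaller value would never blow up. Hence $U_1\ge3.4$ at step $s'-N+1$. Lemma 4 then lets us apply Lemma 5 with
$$\psi=3.4+\beta(t)-6.1(t+0.1),\qquad\langle\psi\rangle_{2/3}>5>3.$$
Site 1 bursts in this case also. This contradiction gives outcome 1.

*Let $J\le6.4$*, so that $-0.47\le R+J\le0.55$. We claim that the solution of Eqs. (13) and (15) satisfies
$$0<U_1<1.1-\log\tau\qquad(0<\tau\le0.15).$$
As long as this holds, $0\le D_j\le0.08+\frac12\int D_1<0.7$ for $j\ge2$. The function $Z=U_0+2/\tau$ obeys
$$Z'=-2Z/\tau+\tfrac12Z^2+U_1-4,$$
for which $0.1$ is an upper barrier. Also $U_0\ge-4\coth2\tau\ge-2/\tau-8\tau/3$.

Integrating the equation for $U_1$ gives
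$$-0.47-6\tau-\tfrac23\tau^2\le U_1+\log\tau\le0.55+\tau\Big[\frac{(2.1-\log\tau)^2+1}2-5.6\Big]<1.02.$$
These bounds are strictly stronger than the claim, which therefore holds.

At $\tau=0.15$ the state lies strictly below the profile
$$U_0=-1,\qquad U_{\pm1}=3,\qquad U_j=-2.5\quad(|j|\ge2).$$
On this profile the right side of Eq. (13) is at most $-\frac12$ at every site. For small $\epsilon$, the profile is thus an upper barrier for the lattice map at all later steps. No further burst occurs, which is outcome 2. This proves Theorem 3. ∎

## VI. DISCUSSION

We have proved that the coupled sine circle map lattice has both a spreading and a non-spreading regime. The infection line between them ends at $(\Omega,\epsilon)=(\frac1{2\pi},0)$, with exponent $1/2$. The exponent reflects a simple balance. The logarithmic push and pull of a burst cancel and leave a kick of order $\epsilon$, which must carry a laminar site across a gap of order $\sqrt\eta$.

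The kick also explains how a deterministic lattice can infect at random. Its size depends on where the orbit lands relative to the discontinuity at $x=1$. A change of order $\epsilon^2$ in the seed moves this phase through a full cycle, and moves the kick through an interval of length $\pi$. In the range of Theorem 3 the threshold for infection lies inside this interval, so the outcome looks random at any coarser resolution. This gives an explicit mechanism, at weak coupling, for probabilistic rules of the kind measured in Ref. [5].

The results have definite limits. We have not computed $c_0$ or $\epsilon_0$, nor shown that $\epsilon_c/\sqrt\eta$ converges. The theorems do not locate the line near $\Omega=0.065$, where the crisis was observed, and they neither confirm nor exclude that crisis. Theorem 1 concerns the advance of the front, and leaves open the statistics of the bursts behind it. The universality class of those bursts remains to be determined, and the bounds of Section III, which hold on every orbit, may be useful for that problem.
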